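\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{\mathcal{A}}
\title{On Ancient Solutions of the Second-Order Positive Burgers' Equation: Multi-Kink Rigidity, a Sharp Threshold, and Global Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper classifies solutions of the second-order positive Burgers' equation, also called the Sharma--Tasso--Olver equation, without any ansatz. We consider smooth real solutions that exist for all sufficiently negative times. Such a solution is a multi-kink, generated by a positive measure, if it is nonnegative, or if $\liminf_{x\to-\infty}|x|u(x,t_0)>1/2$ at a single time $t_0$. No growth condition is imposed, and the constant $1/2$ is optimal. The proof rests on a Harnack inequality for the linear third-order dispersion equation, which has no maximum principle. We then determine the end states for which every entire solution is a multi-kink, and give criteria for global solvability of the initial value problem. Finally, explicit solutions show that this rigidity fails for every higher flow of the Burgers hierarchy.
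\end{abstract}

\noindent{\bf Keywords:} Burgers hierarchy, Sharma--Tasso--Olver equation, Cole--Hopf transformation, ancient solution, Liouville theorem, Airy function.

\section{Introduction}
The Cole--Hopf transformation \cite{Hopf,Cole} linearizes Burgers' equation and all of its higher flows. The second flow \cite{ST,Olver},
\begin{equation}\label{sto}
u_t=u_{xxx}+3uu_{xx}+3u^2u_x+3u_x^2,
\end{equation}
therefore has many explicit solutions, including multi-kinks and rational, periodic and self-similar waves \cite{WTL,KS,Kud,Adans}. Pal and Chatterjee \cite{PC} list its traveling waves and obtain $N$-kinks by separation of variables and by truncating a Hirota series. Each of these constructions starts from an assumed form, so it does not show which other solutions exist.

For Burgers' equation that question has a complete answer. Widder \cite{Widder} proved that a positive solution of the heat equation on a half-plane $t<T$ is a superposition of real exponentials; see also \cite{LZ}. Entire solutions of Burgers' equation are consequently parametrized by measures; see Gallay and Scheel \cite{GS} and the work cited there. This theory relies on the positivity of the heat kernel, whereas the kernel associated with \eqref{sto} changes sign. Kondrat'ev and \`Eidel'man \cite{KE1,KE2} obtained growth estimates and uniqueness theorems for positive solutions of higher-order equations, but we know of no representation theorem that applies to \eqref{sto}.

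In this work we prove one. Let $u$ be a smooth real solution of \eqref{sto} for $x\in\R$ and $t<T$. Our main result, Theorem \ref{main}, states that if $u\ge0$, or if $\liminf_{x\to-\infty}|x|u(x,t_0)>1/2$ for one $t_0$, then
\[
u(x,t)=\frac{\int k\,e^{kx+k^3t}\,d\mu(k)}{\int e^{kx+k^3t}\,d\mu(k)}
\]
for a positive measure $\mu$ on $[0,\infty)$. The $N$-kink formula of \cite{PC} is the case of finitely many atoms. We also show that $1/2$ cannot be lowered and that no higher flow has this property.

\section{Linearization and Multi-Kink Solutions}
Throughout, a solution is a real $C^\infty$ function on $\R\times I$, where $I$ is an interval that may contain its endpoints. It is \emph{ancient} if $I$ is unbounded below and \emph{entire} if $I=\R$. We write $\langle x\rangle=(1+x^2)^{1/2}$, and $C$ denotes a constant that may change from line to line.

\subsection{The Cole--Hopf Correspondence}
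In the sign convention of \cite{PC}, the $n$-th flow is
\begin{equation}\label{hier}
u_t=(-1)^n\partial_xB_{n+1},\qquad B_{n+1}=(\partial_x+u)^nu .
\end{equation}
This says that the form $u\,dx+(-1)^nB_{n+1}\,dt$ is closed, hence equal to $d\ln v$ for some $v>0$. Since $\partial_x^{n+1}v=B_{n+1}v$, the formula $u=v_x/v$ identifies solutions of \eqref{hier} with \emph{positive} solutions of $v_t=(-1)^n\partial_x^{n+1}v$, taken up to a constant factor. For \eqref{sto} the linear equation is
\begin{equation}\label{airy}
v_t=v_{xxx}.
\end{equation}
Equations \eqref{sto} and \eqref{airy} are invariant under the reflection
\begin{equation}\label{refl}
u(x,t)\mapsto-u(-x,-t),\qquad v(x,t)\mapsto v(-x,-t).
\end{equation}

\subsection{Multi-Kinks Generated by a Measure}
Let $\mu\neq0$ be a positive Borel measure on $\R$ such that
\begin{equation}\label{mk}
v_\mu(x,t)=\int e^{kx+k^3t}\,d\mu(k)
\end{equation}
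is finite on $\R\times I$. Finiteness for all $x$ permits differentiation under the integral, so $u_\mu=\partial_x\ln v_\mu$ solves \eqref{sto}. We call $u_\mu$ a \emph{multi-kink}. By uniqueness of Laplace transforms, it determines $\mu$ up to a constant factor.

The functions $u_\mu$ and $\partial_xu_\mu$ are the mean and variance of $k$ under the probability measure $v_\mu^{-1}e^{kx+k^3t}d\mu$. Thus $u_\mu$ is nondecreasing in $x$, with
\begin{equation}\label{ends}
u_\mu(-\infty,t)=\inf\supp\mu,\qquad u_\mu(+\infty,t)=\sup\supp\mu .
\end{equation}
Moreover, $v_\mu(\cdot,t)$ extends holomorphically to $\mathbb C$, and
\begin{equation}\label{test}
|v_\mu(iy,t)|\le v_\mu(0,t)\qquad(y\in\R).
\end{equation}
We use \eqref{test} to recognize solutions that are not multi-kinks.

\section{Estimates for the Airy Kernel}
For $\tau>0$ define
\[
E(y,\tau)=\frac{1}{(3\tau)^{1/3}}\Ai\Big(\frac{y}{(3\tau)^{1/3}}\Big),\quad
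G(z)=\int_z^\infty\Ai(r)\,dr,\quad
\Gamma(y,\tau)=G\Big(\frac{y}{(3\tau)^{1/3}}\Big).
\]
Then $\Gamma_y=-E$ and $\Gamma_\tau=-\Gamma_{yyy}$. We use the following classical facts \cite[\S\S9.7, 9.9, 9.10]{DLMF}. On $[0,\infty)$ one has $\Ai>0$ and $\Ai'<0$, and
\begin{gather}
(-1)^N\Ai^{(N)}(z)\sim\frac{z^{N/2-1/4}}{2\sqrt\pi}\,e^{-\frac23z^{3/2}}\qquad(z\to+\infty),\label{A1}\\
|\Ai'(z)|\le C\langle z\rangle^{1/4}\quad(z\in\R),\qquad |G(z)-1|\le C|z|^{-3/4}\quad(z<0),\label{A2}\\
\int_\R e^{ky}E(y,\tau)\,dy=e^{k^3\tau}\qquad(k>0).\label{A3}
\end{gather}

\subsection{Positivity of the Integrated Kernel}
Although $\Ai$ changes sign, $G$ does not. We recall the Sturm comparison argument. Let $z_1>z_2>\cdots$ be the zeros of $\Ai$, put $z_0=+\infty$, and let $A_j$ be the integral of $|\Ai|$ over $(z_{j+1},z_j)$.

For $j\ge1$ set $P(h)=|\Ai(z_j+h)|$ and $Q(h)=|\Ai(z_j-h)|$. As long as both are positive, $\Ai''=z\Ai$ gives $(P'Q-PQ')'=2hPQ>0$, so $P/Q$ increases from its limit $1$ at $h=0$. Hence $P>Q$ until $Q$ vanishes, and $A_{j-1}>A_j$. The local minima of $G$ are therefore positive:
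\[
G(z_{2l})=(A_0-A_1)+\dots+(A_{2l-2}-A_{2l-1})>0 .
\]
Since $G(-\infty)=1$, we conclude that
\begin{equation}\label{gZ}
g_Z:=\inf_{z\le Z}G(z)\in(0,1]\qquad\text{for every }Z\in\R .
\end{equation}

\subsection{Action on Test Functions}
For $p\ge0$ let $\cA_p$ be the space of smooth functions $f$ that vanish on some right half-line and satisfy
\[
\|f\|_{p,J}=\max_{j\le J}\,\sup_x\,\langle x\rangle^p|f^{(j)}(x)|<\infty\qquad\text{for all }J .
\]
Put $S_0f=f$ and $S_\tau f(y)=\int E(y-x,\tau)f(x)\,dx$. The integral converges absolutely by \eqref{A1}.

On the Schwartz space, $S_\tau$ is the Fourier multiplier $e^{i\tau\xi^3}$, which acts continuously and uniformly for bounded $\tau$. It also commutes with translations. Hence, for any $q$ and $T$, there are $C$ and $J$ such that
\begin{equation}\label{loc}
|S_\tau f(y)|\le C\|f\|_{0,J}\langle y-j\rangle^{-q}\qquad\text{if }\supp f\subset[j,j+2],\ 0\le\tau\le T .
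\end{equation}
Fix a smooth nonincreasing function $\theta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions $\chi_j(x)=\theta(x-j-1)-\theta(x-j)$, $j\in\mathbb Z$, form a partition of unity.

Let $f\in\cA_p$. Apply \eqref{loc} with $q=p+2$ to $\chi_jf$ and its derivatives, and sum over $j$. This shows that $S_\tau f(y)$ is smooth for $\tau\ge0$, with $\partial_yS_\tau f=S_\tau f'$ and $\partial_\tau S_\tau f=-S_\tau f'''$, and that
\begin{equation}\label{W}
|S_\tau f(y)|\le C\|f\|_{p,J}\langle y\rangle^{-p}\qquad(0\le\tau\le T),
\end{equation}
where $C$ and $J$ depend only on $p$ and $T$. Finally, if $f$ vanishes on $[a,\infty)$, the positivity of $\Ai$ on $[0,\infty)$ gives
\begin{equation}\label{Rt}
|\partial_y^jS_\tau f(y)|\le\|f^{(j)}\|_\infty\,\Gamma(y-a,\tau)\qquad(y\ge a,\ \tau>0).
\end{equation}

\section{Duality without Growth Conditions}
In this section $v\ge0$ solves \eqref{airy} on $\R\times I$, and $s<t$ lie in $I$. Our aim is to express $v(\cdot,t)$ in terms of $v(\cdot,s)$. As in \cite{KE1,KE2}, nonnegativity takes the place of a growth assumption. We start from the identity
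\begin{equation}\label{flux}
\partial_\sigma(v\phi)=\partial_yF[\phi]+v(\phi_\sigma-\phi_{yyy}),\qquad F[\phi]=v_{yy}\phi-v_y\phi_y+v\phi_{yy},
\end{equation}
valid for $v=v(y,\sigma)$ and any $C^3$ function $\phi(y,\sigma)$.

\subsection{Control on a Right Half-Line}
Suppose that $\phi$ is smooth on $[b,\infty)\times[s,t]$ and that
\begin{equation}\label{adm}
\phi\ge0,\qquad\phi_y\le0,\qquad\phi_{yy}\ge0,\qquad\phi_\sigma\ge\phi_{yyy}.
\end{equation}
For $L\ge1$ let $\zeta(y)=(1-(y-b)/L)_+^4$. Since $\zeta'\le0$, $\zeta''\ge0$ and $\zeta'''\le0$,
\[
(\phi\zeta)_\sigma-(\phi\zeta)_{yyy}=(\phi_\sigma-\phi_{yyy})\zeta-3\phi_{yy}\zeta'-3\phi_y\zeta''-\phi\zeta'''\ge0 .
\]
Thus \eqref{flux} gives $\frac{d}{d\sigma}\int_b^\infty v\phi\zeta\,dy\ge-F[\phi\zeta](b,\sigma)\ge-C$, with $C$ independent of $L$. Integrating up to time $t$ and letting $L\to\infty$ by monotone convergence, we obtain
\begin{equation}\label{oneside}
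\sup_{s\le\sigma\le t}\int_b^\infty(v\phi)(y,\sigma)\,dy\le\int_b^\infty(v\phi)(y,t)\,dy+C(t-s).
\end{equation}

The function $\Gamma(y-a,t-\sigma)$ satisfies \eqref{adm} for $y\ge a+1$ and extends smoothly by zero at $\sigma=t$. For this function the right side of \eqref{oneside} is finite. Now let $f\in\cA_0$ and put $\phi(\cdot,\sigma)=S_{t-\sigma}f$, so that $\phi_\sigma=\phi_{yyy}$. By \eqref{Rt},
\begin{equation}\label{right}
\sup_{s\le\sigma\le t}\int_b^\infty v\,|\partial_y^j\phi|\,dy<\infty\qquad\text{for all }b\in\R,\ j\ge0 .
\end{equation}
Integrate \eqref{flux} once more with $\phi\zeta$ in place of $\phi$. By \eqref{right}, the terms containing derivatives of $\zeta$ are $O(1/L)$. In the limit,
\begin{equation}\label{half}
\int_b^\infty v(x,t)f(x)\,dx=\int_b^\infty v(y,s)S_{t-s}f(y)\,dy-\int_s^tF[\phi](b,\sigma)\,d\sigma .
\end{equation}

\subsection{Control on the Left and the Duality Identity}
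Let $p>0$ and assume that
\begin{equation}\label{left}
\int_{-\infty}^0\langle x\rangle^{-p}v(x,t_0)\,dx<\infty\qquad\text{for one }t_0\in I .
\end{equation}
We claim that the same integral is bounded on compact subintervals of $I$. Pass to the reflected solution $\tilde v(x,t)=v(-x,-t)$. We must bound $\int_0^\infty\langle x\rangle^{-p}\tilde v(x,t)\,dx$, which is finite at $t=-t_0$.

For earlier times, apply \eqref{oneside} to $\tilde v$ with $b=1$ and $\phi=y^{-p}$, which satisfies \eqref{adm}. For later times, apply \eqref{half} to $\tilde v$ with $b=0$, $s=-t_0$ and $f(x)=\langle x\rangle^{-p}\theta(x-L)$. The norms $\|f\|_{p,J}$ are bounded independently of $L$. By \eqref{W}, the right side of \eqref{half} is then bounded independently of $L$ and locally uniformly in $t$. Letting $L\to\infty$ proves the claim.

Now take $f\in\cA_p$ and $\phi(\cdot,\sigma)=S_{t-\sigma}f$. The claim and \eqref{W} show that \eqref{right} also holds with $b=-\infty$. We integrate \eqref{flux} with $\phi$ multiplied by $\chi(y/L)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The error terms are again $O(1/L)$, and we arrive at the following identity.

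\begin{lemma}\label{dual}
Let $v\ge0$ solve \eqref{airy} on $\R\times I$ and satisfy \eqref{left}. For all $s<t$ in $I$ and $f\in\cA_p$,
\[
\int_\R v(x,t)f(x)\,dx=\int_\R v(y,s)\,S_{t-s}f(y)\,dy,
\]
and both integrals converge absolutely.
\end{lemma}

\section{A Harnack Inequality via Comparison of Test Functions}
By Lemma \ref{dual}, every test function with $S_{t-s}f\ge0$ yields an inequality for $v(\cdot,t)$. We now construct such functions.

\subsection{A Weight That Stays Positive}
Fix a smooth function $\omega:\R\to(0,1]$ with $\omega=1$ on $[-1,\infty)$ and $\omega(z)=|z|^{-3/4}$ for $z\le-2$. For $R\ge1$ put
\[
\omega_R(x)=\omega(x/R),\qquad h_R=1-\omega_R\in\cA_0,\qquad\psi_R=\theta\,\omega_R=\theta-h_R\in\cA_{3/4}.
\]
Let $Z\ge1$ and $1\le\tau\le R$. Integration by parts gives
\[
S_\tau\theta(y)=\int_0^1\Gamma(y-x,\tau)\,|\theta'(x)|\,dx .
\]
By \eqref{gZ}, this is at least $g_Z$ for $y\le Z(3\tau)^{1/3}$. By \eqref{A2},
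\[
|S_\tau\theta(y)-1|\le C\tau^{1/4}|y|^{-3/4}\le CR^{-1/2}\omega_R(y)\qquad(y\le-R).
\]
Next, rescaling and \eqref{W}, applied to $\omega'''\in\cA_{3/4}$, give for all $y$
\[
|S_\tau h_R(y)-h_R(y)|=R^{-3}\Big|\int_0^\tau(S_{\sigma/R^3}\,\omega''')(y/R)\,d\sigma\Big|\le CR^{-2}\omega_R(y).
\]
These estimates combine as follows.
\begin{itemize}
\item For $y\le-R$, we have $S_\tau\psi_R\ge(1-CR^{-1/2})\omega_R$.
\item For $-R\le y\le Z(3\tau)^{1/3}$, where $h_R=0$, we have $S_\tau\psi_R\ge g_Z-CR^{-2}$.
\item For $y\ge1$, we have $S_\tau\psi_R\ge0$, because $\psi_R\ge0$ vanishes on $[1,\infty)$ and $E(\cdot,\tau)>0$ on $[0,\infty)$.
\end{itemize}
Hence there is $R_Z$ such that, for $R\ge R_Z$ and $1\le\tau\le R$,
\begin{equation}\label{pos}
S_\tau\psi_R\ge0\ \text{ on }\R,\qquad S_\tau\psi_R\ge\tfrac12g_Z\,\omega_R\ \text{ on }(-\infty,Z(3\tau)^{1/3}].
\end{equation}
In particular, taking $Z=1$, we have $S_\tau\psi_R\ge\frac12g_1\psi_R$ on $\R$.

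\subsection{Lower Bounds for All Spatial Derivatives}
Let $N\ge1$, and let $\rho\ge0$ be smooth and supported in $[-1,0]$. By \eqref{A1} we may choose $Z=Z(N)\ge1$ with $(-1)^N\Ai^{(N)}\ge0$ on $[Z,\infty)$. We estimate
\[
K=S_R\big[(-1)^N\rho^{(N)}\big]
\]
in three regions, with constants depending only on $\rho$ and $N$.

\textbf{Case 1: $y\ge Z(3R)^{1/3}$.} Moving all derivatives onto the kernel gives
\[
K(y)=\int(-1)^N\partial_y^NE(y-x,R)\,\rho(x)\,dx\ge0 .
\]

\textbf{Case 2: $-2R\le y\le Z(3R)^{1/3}$.} We move one derivative onto the kernel. Since $|y-x|\le CR$ on the support of $\rho$, \eqref{A2} gives
\[
|K(y)|=\Big|\int E_y(y-x,R)\rho^{(N-1)}(x)\,dx\Big|\le CR^{-2/3}(R^{2/3})^{1/4}\le CR^{-1/2}\omega_R(y).
\]

\textbf{Case 3: $y\le-2R$.} We integrate the kernel instead. Since $\partial_y(1-\Gamma)=E$, \eqref{A2} gives
\[
|K(y)|=\Big|\int\big(1-\Gamma(y-x,R)\big)\rho^{(N+1)}(x)\,dx\Big|\le CR^{1/4}|y|^{-3/4}\le CR^{-1/2}\omega_R(y).
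\]

Comparison with \eqref{pos} shows that $K+CR^{-1/2}S_R\psi_R\ge0$ on $\R$ for $R\ge R_{Z(N)}$. We insert this inequality, and $S_\tau\psi_R\ge\frac12g_1\psi_R$, into Lemma \ref{dual}.

\begin{lemma}\label{harnack}
Let $v\ge0$ solve \eqref{airy} on $\R\times I$ and satisfy \eqref{left} with $p=3/4$. Put $M_R(t)=\int\psi_R(x)v(x,t)\,dx$. If $s,t\in I$, $R\ge R_1$ and $1\le t-s\le R$, then
\begin{equation}\label{H1}
M_R(s)\le(2/g_1)\,M_R(t).
\end{equation}
If $\rho$ and $N$ are as above, $R\ge R_{Z(N)}$ and $t-R,\,t\in I$, then
\begin{equation}\label{H2}
\int\rho(x)\,\partial_x^Nv(x,t)\,dx\ge-C_{\rho,N}\,R^{-1/2}M_R(t).
\end{equation}
\end{lemma}

\section{Exact Classification of Ancient Solutions}
We now let the lifetime $R$ in \eqref{H2} tend to infinity and apply Bernstein's theorem. Lin and Zhang \cite{LZ} used the same last step, in the time variable, for the heat equation. The form we need is the following \cite[Ch.~IV]{WidderBook}: a smooth function on $\R$ that is nonnegative together with all its derivatives equals $\int_{[0,\infty)}e^{kx}\,d\nu(k)$ for a unique positive measure $\nu$.

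\subsection{Representation in the Linear Domain}
Let $v\ge0$ be an ancient solution of \eqref{airy} such that, at one time $t_0$,
\begin{equation}\label{hyp}
m(r):=\int_{-r}^0v(x,t_0)\,dx=o(r^{1/2})\qquad(r\to\infty).
\end{equation}
A dyadic decomposition gives
\[
M_R(t_0)\le\int_0^1v(x,t_0)\,dx+C\sum_{j\ge0}2^{-3j/4}m(2^jR)=o(R^{1/2}).
\]
In particular, \eqref{left} holds with $p=3/4$.

Fix $s\le t_0-1$. By \eqref{H1}, $M_R(s)=o(R^{1/2})$. Letting $R\to\infty$ in \eqref{H2} at time $s$ shows that $\partial_x^Nv(\cdot,s)\ge0$ on $[-1,0]$ for every $N\ge1$. Condition \eqref{hyp} is invariant under translation in $x$, so the same is true on $\R$. Bernstein's theorem gives
\[
v(x,s)=\int e^{kx}\,d\nu_s(k).
\]
The measure $\nu_s$ has no atom at $0$, since an atom would force $M_R(s)\ge cR$ with $c>0$.

Let $t\in I$ with $t>s$, and let $0\le f\in C_c^\infty(\R)$. The absolute convergence in Lemma \ref{dual} justifies Fubini's theorem, and \eqref{A3} yields
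\[
\int v(x,t)f(x)\,dx=\iint e^{ky}S_{t-s}f(y)\,dy\,d\nu_s(k)=\int f(x)\int e^{kx+k^3(t-s)}\,d\nu_s(k)\,dx .
\]
The last inner integral thus equals $v(x,t)$ for almost every $x$. Being nondecreasing in $x$, it is finite everywhere, hence continuous, hence equal to $v(x,t)$ everywhere. By uniqueness of Laplace transforms, $d\mu=e^{-k^3s}d\nu_s$ does not depend on $s$. As $s$ can be arbitrarily negative, we have proved the following analogue of Widder's theorem.

\begin{theorem}\label{linear}
Let $v\ge0$ be an ancient solution of $v_t=v_{xxx}$ on $\R\times I$ that satisfies \eqref{hyp} at one time. Then there is a unique positive measure $\mu$ on $(0,\infty)$, possibly zero, such that $v=\int e^{kx+k^3t}\,d\mu(k)$ on all of $\R\times I$.
\end{theorem}

\subsection{Mapping to the Nonlinear Equation}
Let $u=v_x/v$ be an ancient solution of \eqref{sto}, with $v>0$. Suppose first that $u(x,t_0)\ge\beta/|x|$ for all sufficiently negative $x$, where $\beta>1/2$. Integration gives $v(x,t_0)\le C|x|^{-\beta}$ there. So \eqref{hyp} holds and Theorem \ref{linear} applies.

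Suppose instead that $u\ge0$ on $\R\times I$. Then $v_x$ is a nonnegative ancient solution of \eqref{airy}, and $\int_{-r}^0v_x(x,t_0)\,dx\le v(0,t_0)$. Theorem \ref{linear} gives $v_x=\int e^{kx+k^3t}\,d\nu(k)$ with $\nu$ on $(0,\infty)$. Integrating from $-\infty$,
\[
v(x,t)=c(t)+\int k^{-1}e^{kx+k^3t}\,d\nu(k),\qquad c(t)=v(-\infty,t)\ge0 .
\]
The integral is finite, so it solves \eqref{airy}. Hence $c(t)$ also solves \eqref{airy} and is constant. Thus $v=v_\mu$ with $\mu=c\,\delta_0+k^{-1}\nu$. Conversely, $u_\mu\ge0$ whenever $\mu$ is carried by $[0,\infty)$. This establishes the main result.

\begin{theorem}\label{main}
Let $u$ be an ancient solution of \eqref{sto} on $\R\times I$.
\begin{enumerate}
\item[(a)] If $\liminf_{x\to-\infty}|x|\,u(x,t_0)>1/2$ for one $t_0\in I$, then $u=u_\mu$ for a positive measure $\mu$ on $(0,\infty)$.
\item[(b)] One has $u\ge0$ on $\R\times I$ if and only if $u=u_\mu$ for a positive measure $\mu$ on $[0,\infty)$.
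\end{enumerate}
In both cases $\mu$ is unique up to a constant factor.
\end{theorem}

In part (a), a condition at one time and at one end of the line forces the solution to be positive, nondecreasing and analytic in $x$ at all times.

\subsection{Sharpness of the Threshold}
To reach the borderline we add a dispersive wave packet to a slowly decaying multi-kink. Choose $0\le\chi\in C_c^\infty((1,2))$ with $\chi\not\equiv0$, and consider two entire solutions of \eqref{airy}:
\begin{equation}\label{Vw}
V=\int_0^1e^{kx+k^3t}k^{-1/2}\,dk,\qquad w=\int\chi(\xi)\cos(\xi x-\xi^3t)\,d\xi .
\end{equation}
Put $r=1+|x|+|t|$. Restricting the first integral to $k\le1/r$ gives $V\ge2e^{-1}r^{-1/2}$.

The phase of $w$ has second derivative of modulus at least $6|t|$. When $|x|\ge24|t|$, its first derivative is monotone and of modulus at least $|x|/2$. Van der Corput's lemma \cite[Ch.~VIII]{Stein} bounds $w$ and $w_x$ by $C|t|^{-1/2}$ in general and by $C/|x|$ in the latter region. Since both are also bounded, $|w|+|w_x|\le Cr^{-1/2}$.

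For small $\varepsilon>0$ we therefore have $v=V+\varepsilon w\ge V/2$ on $\R^2$. As $0<V_x\le V$, the function $u=v_x/v$ is a bounded entire solution of \eqref{sto}.

At $t=0$ the function $w$ is of Schwartz class and $V_x\ge c\langle x\rangle^{-3/2}$, so $u(\cdot,0)>0$ for small $\varepsilon$. As $x\to-\infty$,
\[
v(x,0)\sim\sqrt\pi\,|x|^{-1/2},\qquad v_x(x,0)\sim\tfrac12\sqrt\pi\,|x|^{-3/2}.
\]
Finally, $V(iy,0)$ is bounded while $w(iy,0)=\int\chi(\xi)\cosh(\xi y)\,d\xi$ is not, so \eqref{test} fails.

\begin{theorem}\label{sharp}
Equation \eqref{sto} has a bounded entire solution that is not a multi-kink and satisfies $u(\cdot,0)>0$ and $\lim_{x\to-\infty}|x|u(x,0)=1/2$.
\end{theorem}

Thus the inequality in Theorem \ref{main}(a) must be strict, and positivity at one time is not enough in (b). The same example shows that $o(r^{1/2})$ cannot be replaced by $O(r^{1/2})$ in Theorem \ref{linear}.

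\subsection{Classification by End States}
Consider entire solutions that, at one time, have finite limits $a$ at $-\infty$ and $b$ at $+\infty$. The following cases cover all possibilities.

\textbf{Case 1: $a>0$.} By Theorem \ref{main}(a) and \eqref{ends}, $u=u_\mu$ with $\min\supp\mu=a$ and $\max\supp\mu=b$. In particular $a\le b$. Conversely, every finite positive measure with these extreme points gives an entire solution with these limits.

\textbf{Case 2: $b<0$.} The reflection \eqref{refl} reduces this to Case 1, with the same conclusion.

\textbf{Case 3: $a\le0\le b$.} With $w$ from \eqref{Vw} and small $\varepsilon>0$, take
\[
v=1+e^{ax+a^3t}+e^{bx+b^3t}+\varepsilon w .
\]
Then $v_x/v$ is a bounded entire solution with limits $a$ and $b$ at $t=0$, and $v$ violates \eqref{test}.

\begin{theorem}\label{endstates}
An entire solution of \eqref{sto} with end states $a$ and $b$ exists if and only if $a\le b$. For such $a$ and $b$, all of these solutions are multi-kinks if and only if $ab>0$. If $a=b\ne0$, the only one is the constant.
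\end{theorem}

\section{Global Solutions of the Initial Value Problem}
Let $u_0$ be smooth and real, and put $v_0(x)=\exp\int_0^xu_0$. We ask when \eqref{sto} has a solution on $\R\times[0,\infty)$ with $u(\cdot,0)=u_0$.

\subsection{Data with a Negative Right Tail}
Suppose that $\limsup_{x\to+\infty}x\,u_0(x)<-1/2$. The reflection \eqref{refl} turns a global solution into an ancient solution satisfying Theorem \ref{main}(a) at time $0$. Hence $v_0$ is completely monotone, that is, $(-1)^Nv_0^{(N)}\ge0$ on $\R$ for all $N$. Conversely, if $v_0$ is completely monotone, then $v_0=\int_{[0,\infty)}e^{-kx}\,d\nu(k)$, and $\int e^{-kx-k^3t}\,d\nu(k)$ is a positive solution of \eqref{airy} for $t\ge0$.

\begin{theorem}\label{blow}
If $\limsup_{x\to+\infty}x\,u_0(x)<-1/2$, then a solution on $\R\times[0,\infty)$ exists if and only if $v_0$ is completely monotone. In particular, none exists if $u_0'<0$ somewhere or if $u_0$ is not analytic.
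\end{theorem}

\subsection{Nonnegative Data}
Suppose now that $0\le u_0\le M$ and that all derivatives of $u_0$ are bounded. Then $v_0$ is nondecreasing and $|v_0^{(l)}|\le C_lv_0\le C_le^{M\max(x,0)}$. Each function
\[
v^j(x,t)=\int E(y-x,t)\,\chi_j(y)v_0(y)\,dy
\]
is a smooth solution of \eqref{airy} for $t\ge0$ with initial value $\chi_jv_0$. On compact subsets of $\R\times[0,\infty)$, each of its derivatives is $O(j^{-2})$ as $j\to-\infty$, by \eqref{loc}. As $j\to+\infty$ each is $O(e^{Mj-cj^{3/2}})$ for some $c>0$, by \eqref{A1}. Hence $v=\sum_jv^j$ is a smooth solution with initial value $v_0$.

The function $\eta_L=\sum_{j\ge-L}\chi_j=1-\theta(\cdot+L)$ is nonnegative and nondecreasing, so $(\eta_Lv_0)'\ge0$. For $t>0$, integration by parts and \eqref{gZ} give
\[
\sum_{j\ge-L}v^j(x,t)=\int\Gamma(y-x,t)\,(\eta_Lv_0)'(y)\,dy\ge g_0\,\eta_L(x)v_0(x).
\]
Letting $L\to\infty$ yields $v\ge g_0v_0>0$. Moreover, any nonnegative solution with initial value $v_0$ satisfies \eqref{left} with $p=2$, so it is determined by Lemma \ref{dual}.

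\begin{theorem}\label{global}
If $u_0\ge0$ is bounded together with all its derivatives, then \eqref{sto} has exactly one solution on $\R\times[0,\infty)$ with initial value $u_0$.
\end{theorem}

\section{Failure of Rigidity for the Higher-Order Flows}
For the $n$-th flow, multi-kinks are defined by \eqref{mk} with $k^3t$ replaced by $k^{n+1}t'$, where $t'=(-1)^nt$. They still satisfy \eqref{test}. Let $n\ge3$ and $0<a<b$, and put
\[
k=\frac{a+b}2,\qquad\delta=\frac{b-a}2,\qquad\Lambda=\frac{a^{n+1}+b^{n+1}}2 .
\]
Then $k^{n+1}<\Lambda<2^nk^{n+1}$. We seek $\gamma>0$ with $\operatorname{Re}(k+i\gamma)^{n+1}=\Lambda$. The left side is below $\Lambda$ at $\gamma=0$, so it suffices to find a point where it exceeds $\Lambda$.

\textbf{Case 1: $n\equiv0,3\pmod4$.} The left side tends to $+\infty$ as $\gamma\to\infty$.

\textbf{Case 2: $n\equiv1,2\pmod4$.} Here $n\ge5$, so $\vartheta=2\pi\lfloor n/4\rfloor/n$ lies in $[\pi/3,\pi/2)$. Since $\cos(n+1)\vartheta=\cos\vartheta$, the value at $\gamma=k\tan\vartheta$ is $k^{n+1}/\cos^n\vartheta\ge2^nk^{n+1}$.

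Having fixed $\gamma$, define
\[
\Theta=\delta x+\tfrac12(b^{n+1}-a^{n+1})\,t',\qquad\Phi=\gamma x+t'\operatorname{Im}(k+i\gamma)^{n+1}.
\]
For $0<\varepsilon<1$ the function $v=e^{kx+\Lambda t'}(\cosh\Theta+\varepsilon\cos\Phi)$ is positive. It is a combination of the modes $e^{\lambda x+\lambda^{n+1}t'}$ with $\lambda=a,\,b,\,k\pm i\gamma$. Therefore
\begin{equation}\label{wobble}
u=k+\frac{\delta\sinh\Theta-\varepsilon\gamma\sin\Phi}{\cosh\Theta+\varepsilon\cos\Phi}
\end{equation}
is a bounded entire solution of \eqref{hier} with end states $a$ and $b$. It converges uniformly to $k+\delta\tanh\Theta$ as $\varepsilon\to0$, so $u\ge a/2$ for small $\varepsilon$. Yet $|v(iy,0)|=|\cos\delta y+\varepsilon\cosh\gamma y|$ is unbounded, and $u$ is not a multi-kink.

For $n=1$, Widder's theorem \cite{Widder}, applied in reversed time, shows that every entire solution is a multi-kink. Together with Theorem \ref{main}, this settles the whole hierarchy.

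\begin{theorem}\label{hierarchy}
Let $n\ge1$. Every nonnegative entire solution of the $n$-th flow \eqref{hier} is a multi-kink if and only if $n\le2$.
\end{theorem}

\section{Physical Significance and Applications}
Near a constant state $a$, equation \eqref{sto} linearizes to $q_t=q_{xxx}+3aq_{xx}+3a^2q_x$. A positive background thus acts as a viscosity, and a negative one as an antiviscosity. Theorems \ref{endstates} and \ref{blow} are global forms of this observation. For example, no breather or rogue wave that is localized on a nonzero constant background can be real and smooth on the whole plane.

The results also apply to the Sharma--Tasso--Olver--Burgers equation $u_t=\partial_x(\alpha B_3+\beta B_2)$ with $\alpha>0$ \cite{YL}. With $c=\beta/(3\alpha)$, the substitution $u(x,t)=\tilde u(x-3\alpha c^2t,\alpha t)-c$ reduces it to \eqref{sto}. Its ancient solutions with $u\ge-\beta/(3\alpha)$ are therefore multi-kinks. For $\beta>0$ this restriction recedes to $-\infty$ as $\alpha\to0$, in agreement with the unconditional result for Burgers' equation.

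\section{Conclusion}
We have shown that the multi-kink formula, with a measure in place of a finite sum, accounts for all nonnegative ancient solutions of the second-order positive Burgers' equation. It also accounts for every ancient solution whose left tail satisfies $\liminf|x|u>1/2$ at one instant. The threshold is optimal, and the second flow is the last member of the hierarchy with this rigidity.

Entire solutions with end states $a\le0\le b$ can carry dispersive radiation in addition to kinks. We have not classified these, and their description remains open.

\end{document}
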